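\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A nonrigidity phenomenon for the diagonal of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a closed Riemannian manifold in which every point sounds the same need not be homogeneous, even locally. This gives a negative answer to a question that Wang, Wyman and Xi answered positively for surfaces. For every $n\geq9$ we construct a real-analytic metric on $S^7\times T^{n-7}$ whose heat kernel is constant along the diagonal at all times, although the norm of its Ricci tensor is not constant. The metric is isospectral to a homogeneous one. There are simply connected examples of positive Ricci curvature in dimension $13$, and examples of arbitrarily large dimension $n$ whose local isometries have orbits of dimension $O(\log^2 n)$. We also construct a metric on the $7$-torus that is not locally homogeneous and has all its local heat invariants constant. The main tool is a pointwise form of Gordon's torus method.
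\end{abstract}

\section{Introduction}

The diagonal $p_t(x,x)$ of the heat kernel is one of the basic invariants of a pointed Riemannian manifold. Let $(M,g)$ be closed, and let $\{e_j\}$ be an orthonormal basis of Laplace eigenfunctions, $\Delta e_j=\lambda_j^2e_j$. Knowing $p_t(x,x)$ for all $t>0$ is then the same as knowing the pointwise counting function
\[
N_x(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(x)|^2 .
\]
This function records the frequencies and intensities heard at $x$ when $M$ is struck at $x$. Wyman and Xi \cite{WX} asked whether it determines $x$ up to an isometry of $M$, and proved that it does for generic metrics. We study the opposite extreme, in which $N_x$ carries no information about $x$.

\begin{definition}
A complete connected Riemannian manifold is \emph{spectrally homogeneous} if $p_t(x,x)$ is independent of $x$ for every $t>0$.
\end{definition}

In the language of \cite{WWX}, every point of such a manifold sounds the same. For closed $M$, the condition says that the squared moduli of an orthonormal basis of each eigenspace add up to a constant. Homogeneous manifolds satisfy it; this is the addition formula of Gin\'e \cite{Gi}. Wang, Wyman and Xi \cite{WWX} considered the converse.

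\begin{question}\label{Q}
Let $(M,g)$ be a closed spectrally homogeneous manifold. Must the isometry group of $M$ act transitively?
\end{question}

They proved that it must when $\dim M=2$. The analogue for finite graphs is false, since walk-regular graphs need not be vertex-transitive \cite{GM}. On a manifold, however, spectral homogeneity also imposes infinitely many differential equations on the metric. Indeed, every coefficient of the expansion
\begin{equation}\label{heatexp}
p_t(x,x)\sim(4\pi t)^{-n/2}\sum_{j\geq0}u_j(x)t^j,\qquad t\to0^+,
\end{equation}
must be constant. These \emph{local heat invariants} are scalar contractions of the curvature and its covariant derivatives. By a theorem of Pr\"ufer, Tricerri and Vanhecke \cite{PTV}, a metric for which \emph{all} such contractions are constant is locally homogeneous.

A second line of earlier work concerns isospectral manifolds with different local geometry. Gordon \cite{Go1,Go2} constructed closed examples, and introduced a method that compares two torus bundles one character at a time. Szab\'o \cite{Sz} found isospectral metrics on $S^{4l-1}\times T^3$, $l\geq2$, of which one is homogeneous and another is not locally homogeneous. The smallest of these has dimension $10$. Schueth \cite{Sc} obtained simply connected isospectral manifolds by placing the torus inside a product of $3$-spheres. Our constructions build on all three ideas.

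Our first result answers Question~\ref{Q} negatively.

\begin{theorem}\label{main}
Let $M$ be one of the manifolds
\[
S^7\times T^{n-7}\ \ (n\geq9),\qquad S^7\times S^3\times S^3,\qquad S^7\times S^3\times S^3\times S^{n-13}\ \ (n\geq15).
\]
Then $M$ carries real-analytic metrics $g^+$ and $g^-$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Both metrics are spectrally homogeneous. Moreover, $p_t^{g^+}(x,x)=p_t^{g^-}(y,y)$ for all $x,y\in M$ and $t>0$, and the two metrics are isospectral.
\item The metric $g^+$ is homogeneous.
\item The function $|\Ric_{g^-}|^2$ is not constant on any nonempty open set. In particular, $g^-$ is not locally homogeneous.
\end{enumerate}
The metrics can be chosen arbitrarily $C^\infty$-close to the standard product metric. In the simply connected cases they can therefore be chosen with positive Ricci curvature.
\end{theorem}

\begin{cor}\label{cor}
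In every dimension $n\geq9$ the following hold.
\begin{enumerate}[label=(\arabic*)]
\item There is a closed connected manifold containing uncountably many points with the same function $N_x$, no two of which are related by a local isometry.
\item Neither homogeneity nor local homogeneity of a closed manifold is determined by its Laplace spectrum, even together with all the functions $N_x$.
\end{enumerate}
\end{cor}

Part (2) lowers the dimension of Szab\'o's pair from $10$ to $9$. The metrics $g^-$ still have many isometries, so one might hope that spectral homogeneity forces orbits of small codimension. Our second result rules this out.

\begin{theorem}\label{small}
For infinitely many $n$ there is a closed, simply connected, spectrally homogeneous $n$-manifold of positive Ricci curvature such that every orbit of its isometry group has dimension at most
\[
2(\log_2n+2)^2 .
\]
Every isometry between connected open subsets of this manifold extends to a global isometry.
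\end{theorem}

We now describe the proofs and their relation to the earlier constructions. On a torus bundle the Laplacian splits into magnetic Laplacians on the base, one for each character of the torus. The heat kernel is constant on the diagonal as soon as each of these operators has a transitive symmetry group, and \emph{the group may depend on the character} (Theorem~\ref{criterion}). We therefore need a linear space of closed $2$-forms that are homogeneous individually but not simultaneously.

\begin{example}\label{ex}
Let $J_1,\dots,J_k$ be anticommuting orthogonal complex structures on $\R^8$. Every nonzero linear combination of them is a multiple of a complex structure. Hence every linear combination of the $1$-forms $\ip{J_jx}{dx}$ on the round sphere $S^7$ is invariant under a copy of $U(4)$. For $k=3$, the associated torus bundles are Szab\'o's $10$-dimensional manifolds. Theorem~\ref{criterion} shows that they are spectrally homogeneous, so his inhomogeneous metric is itself a counterexample to Question~\ref{Q}. For $k=2$ this construction gives no counterexample, because both forms are invariant under one transitive copy of $Sp(2)$.
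\end{example}

To reach dimension $9$, we keep three complex structures but couple only two of them to the torus. The third deforms the round metric into a Berger metric. Each character then involves only two complex structures, while the Ricci tensor of the total space involves all three.

The criterion also applies over a noncompact base, where screw motions give examples of still smaller dimension.

\begin{theorem}\label{local}
For every $n\geq7$ there is a real-analytic metric on $T^n$ that is not locally homogeneous and whose lift to the covering space $\R^5\times T^{n-5}$ is spectrally homogeneous. In particular, all its local heat invariants $u_j$ are constant.
\end{theorem}

\begin{remark}
We do not determine the least dimension of a counterexample. Our results say nothing about Question~\ref{Q} for $3\leq n\leq8$. In particular, Theorem~\ref{local} does not assert that the torus itself is spectrally homogeneous.
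\end{remark}

Section~\ref{prelim} collects standard facts, and \S\ref{method} proves the criterion. Theorem~\ref{main} and Corollary~\ref{cor} are proved in \S\ref{pfmain}. In \S\ref{prep} we study the isometries of our metrics, and in \S\ref{last} we prove Theorems~\ref{small} and~\ref{local}.

\section{Preliminaries}\label{prelim}

\subsection{The heat kernel}

All manifolds are connected, and $\Delta\geq0$. On a complete manifold, $p_t$ is the smooth kernel of $e^{-t\Delta}$. The expansion \eqref{heatexp} holds at each point, and $u_j(x)$ depends only on the germ of the metric at $x$. If $M$ is closed, then
\[
p_t(x,x)=\sum_je^{-t\lambda_j^2}|e_j(x)|^2 .
\]
By uniqueness of Dirichlet series, $N_x$ and the function $t\mapsto p_t(x,x)$ determine each other. The heat kernel of a Riemannian product is the product of the heat kernels. Hence a product of spectrally homogeneous manifolds is spectrally homogeneous.

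\subsection{Torus bundles and their Ricci curvature}\label{bundles}

Put $T^k=\R^k/(2\pi\Z)^k$. Let $\pi\colon M\to B$ be a principal $T^k$-bundle over a complete Riemannian manifold $(B,b)$. Let $V_1,\dots,V_k$ be the generators of the action, and let $(\eta_1,\dots,\eta_k)$ be a connection, so that $\eta_i(V_j)=\delta_{ij}$ and $d\eta_j=\pi^*F_j$. The \emph{connection metric} is the complete metric
\begin{equation}\label{connmetric}
g=\pi^*b+\sum_{j=1}^k\eta_j^2 .
\end{equation}
For $m\in\R^k$ we write $F_m=\sum_jm_jF_j$. The horizontal lifts of vector fields $X,Y$ on $B$ satisfy
\begin{equation}\label{bracket}
[X^h,Y^h]=[X,Y]^h-\sum_jF_j(X,Y)V_j .
\end{equation}
The fibers are flat and totally geodesic. O'Neill's formulas \cite[Chapter~9]{Be} therefore take the Kaluza--Klein form
\begin{equation}\label{KK}
\begin{aligned}
\Ric(X^h,Y^h)&=\Ric_b(X,Y)-\tfrac12\sum_j\ip{\iota_XF_j}{\iota_YF_j}_b,\\
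\Ric(X^h,V_j)&=\tfrac12(\delta F_j)(X),\\
\Ric(V_i,V_j)&=\tfrac14\sum_{p,q}F_i(E_p,E_q)F_j(E_p,E_q).
\end{aligned}
\end{equation}
Here $\{E_p\}$ is a $b$-orthonormal frame and $\delta=-\sum_p\iota_{E_p}\nabla_{E_p}$.

\subsection{Complex structures and Berger metrics}

Let $W$ be a Euclidean space of dimension $d$, and let $S\subseteq W$ be the unit sphere with its round metric $g_0$. For a skew-symmetric endomorphism $J$ of $W$, set $\alpha_J=\ip{Jx}{dx}$ on $S$. Then
\[
d\alpha_J(X,Y)=2\ip{JX}{Y},\qquad A^*\alpha_J=\alpha_{A^{-1}JA}\quad\text{for }A\in O(W).
\]
An orthogonal complex structure $I$ and a number $a>0$ define the Berger metric
\[
b_a=g_0+(a-1)\alpha_I^2 .
\]
Put $H_x=\{x,Ix\}^\perp$. The Ricci endomorphism of $b_a$ equals $d-2a$ on $H_x$ and $(d-2)a$ on $\R Ix$.

\begin{lem}\label{quat}
Let $(I,J)$ and $(I,J')$ be two pairs of anticommuting orthogonal complex structures on $W$, and let $x,x'\in S$. Then there is $A\in O(W)$ with $AI=IA$, $AJ=J'A$ and $Ax=x'$.
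\end{lem}

\begin{proof}
The endomorphisms $I$, $J$ and $IJ$ are skew-symmetric, so $x,Ix,Jx,IJx$ are orthonormal. Their span is invariant under $I$ and $J$, and so is its orthogonal complement. By induction, $W$ has an orthonormal basis of the form $\{v_l,Iv_l,Jv_l,IJv_l\}_l$ with $v_1=x$. Choose a similar basis for $(I,J')$ starting from $x'$, and let $A$ send the first basis to the second.
\end{proof}

\section{A pointwise form of the torus method}\label{method}

The decomposition by characters in the next proof is the one behind Gordon's isospectrality theorem \cite{Go2}. We use it to compare points as well as manifolds.

\begin{theorem}\label{criterion}
Let $(M,g)$ be as in \S\ref{bundles}, with $B$ simply connected. Suppose that for every $m\in\Z^k$ the group
\[
G_m=\{\varphi\in\operatorname{Isom}(B,b):\varphi^*F_m=F_m\}
\]
acts transitively on $B$.
\begin{enumerate}[label=(\arabic*)]
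\item The manifold $(M,g)$ is spectrally homogeneous.
\item Let $(M',g')$ be another $T^k$-bundle over $(B,b)$ with a connection metric. Suppose that for every $m\in\Z^k$ some isometry $\varphi_m$ of $B$ satisfies $\varphi_m^*F'_m=F_m$. Then $p^g_t(x,x)=p_t^{g'}(x',x')$ for all $x\in M$, $x'\in M'$ and $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\in\Z^k$, let $\mathcal H_m\subseteq L^2(M)$ consist of the functions with $u(x\cdot\theta)=e^{im\cdot\theta}u(x)$. The orthogonal projection onto $\mathcal H_m$ is
\[
\Pi_mu(x)=(2\pi)^{-k}\int_{T^k}u(x\cdot\theta)e^{-im\cdot\theta}\,d\theta .
\]
It preserves $C_c^\infty(M)$ and commutes with $\Delta$.

The elements of $\mathcal H_m$ are the $L^2$ sections of an associated Hermitian line bundle $L_m\to B$. This bundle has the unitary connection $\nabla_Xu=X^hu$, whose curvature is $-iF_m$ by \eqref{bracket}. For smooth compactly supported $u\in\mathcal H_m$, formula \eqref{connmetric} gives
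\[
\int_M|u|^2=(2\pi)^k\int_B|u|^2,\qquad
\int_M|du|^2=(2\pi)^k\int_B\bigl(|\nabla u|^2+|m|^2|u|^2\bigr).
\]
Thus $\Delta$ acts on $\mathcal H_m$ as $D_m+|m|^2$, where $D_m$ is the Friedrichs extension of $\nabla^*\nabla$. Let $q^m_t(y)$ be the value at $(y,y)$ of the kernel of $e^{-tD_m}$. It is an endomorphism of a line, hence a scalar. Computing the kernel of $\Pi_me^{-t\Delta}$ on the diagonal in two ways gives
\[
(2\pi)^{-k}\int_{T^k}p_t(x\cdot\theta,x)e^{-im\cdot\theta}\,d\theta
=(2\pi)^{-k}e^{-t|m|^2}q^m_t(\pi(x)).
\]
The function $\theta\mapsto p_t(x\cdot\theta,x)$ is smooth, so its Fourier series converges to it at $\theta=0$. Therefore
\begin{equation}\label{sum}
p_t(x,x)=(2\pi)^{-k}\sum_{m\in\Z^k}e^{-t|m|^2}q_t^m(\pi(x)).
\end{equation}

Now let $M'$ be any $T^k$-bundle with connection over $B$, and let $\varphi$ be an isometry of $B$ with $\varphi^*F'_m=F_m$. The bundle $\varphi^*L'_m\otimes L_m^*$ is flat. Since $B$ is simply connected, it has a parallel section of unit length. This section is a unitary isomorphism $L_m\to\varphi^*L'_m$ preserving the connections. It follows that
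\begin{equation}\label{transfer}
q^m_t(y)=q'^{\,m}_t(\varphi(y)),\qquad y\in B.
\end{equation}

Take first $M'=M$ and let $\varphi$ range over $G_m$. By \eqref{transfer}, each $q^m_t$ is constant, and (1) follows from \eqref{sum}. In the setting of (2), take $\varphi=\varphi_m$. Then $q'^{\,m}_t$ is the same constant as $q^m_t$, and (2) follows by applying \eqref{sum} to both manifolds.
\end{proof}

We apply the theorem to the following family. Let $I,J_1,\dots,J_k$, $k\geq1$, be pairwise anticommuting orthogonal complex structures on $W$. For $m\in\R^k$ put $J_m=\sum_jm_jJ_j$, so that
\begin{equation}\label{cliff}
J_m^2=-|m|^2\Id,\qquad IJ_m=-J_mI .
\end{equation}
Let $P\to Q$ be one of the following two principal $T^k$-bundles, with connection $(\beta_1,\dots,\beta_k)$.
\begin{enumerate}
\item[(T)] $P=T^k$, $Q$ is a point, and $\beta_j=d\theta_j$.
\item[(S)] $P=(S^3)^k\to Q=(S^2)^k$ is the product of the Hopf fibrations, and $\beta_j$ is the standard connection form of the $j$-th factor. Each $S^2$ has radius $\frac12$.
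\end{enumerate}
Write $g_Q$ for the metric of $Q$ and $\sigma_j$ for the curvature form of $\beta_j$. In both cases $g_Q+\sum_j\beta_j^2$ is the standard metric of $P$. The group $K=T^k$, respectively $K=SU(2)^k$, acts transitively on $P$ by bundle automorphisms preserving $g_Q$ and every $\beta_j$.

For $a>0$ and $c\in\R$, define a real-analytic metric on $S\times P$ by
\begin{equation}\label{gac}
g_{a,c}=b_a+g_Q+\sum_{j=1}^k\bigl(\beta_j+c\,\alpha_{J_j}\bigr)^2 .
\end{equation}
It is a connection metric over the simply connected base $B=(S\times Q,\,b_a+g_Q)$, with
\[
F_m=c\,d\alpha_{J_m}+\sum_jm_j\sigma_j .
\]
The metric $g_{1,0}$ is the standard product metric.

\begin{pro}\label{family}
Every metric $g_{a,c}$ satisfies the hypothesis of Theorem~\ref{criterion}, and is therefore spectrally homogeneous. For fixed $W,I,k,P,a,c$, the value of $p_t(x,x)$ does not depend on the choice of $J_1,\dots,J_k$.
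\end{pro}

\begin{proof}
An element of $O(W)$ commuting with $I$ and $J_m$ preserves $b_a$ and $\alpha_{J_m}$. Such elements act transitively on $S$. For $m\neq0$ this follows from \eqref{cliff} and Lemma~\ref{quat} with $J=J'=J_m/|m|$; for $m=0$ take $J=J'=J_1$. Combining them with the action of $K$ on $Q$ shows that $G_m$ is transitive on $B$.

Let $J'_1,\dots,J'_k$ be a second choice. For $m\neq0$, Lemma~\ref{quat} gives $A\in O(W)$ with $AI=IA$ and $A^{-1}J'_mA=J_m$. Then $\varphi_m=A\times\Id_Q$ is an isometry of $B$ with $\varphi_m^*F'_m=F_m$. For $m=0$ take the identity. Part (2) of Theorem~\ref{criterion} now applies.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{pfmain}

We first compute the curvature invariant that will distinguish points.

\begin{pro}\label{ricci}
Let $W=\R^8$ and $k=2$, and put $h(x)=\ip{IJ_1J_2x}{x}$. In both cases \textup{(T)} and \textup{(S)} there is a constant $C$ such that the metric $g_{a,c}$ satisfies
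\begin{equation}\label{normric}
|\Ric|^2=C+16c^4\Bigl(1-\frac1a\Bigr)h(x)^2
\end{equation}
at all points of $\{x\}\times P$, for every $x\in S^7$.
\end{pro}

\begin{proof}
We treat the blocks in \eqref{KK} separately.

\medskip
\noindent{\bf Step 1. The mixed and vertical blocks.}
For $m\in\Z^2$, the functions $|F_m|^2$ and $|\delta F_m|^2$ on $B$ are $G_m$-invariant, hence constant by Proposition~\ref{family}. Taking $m=(1,0)$, $(0,1)$ and $(1,1)$ shows that all the functions $|\delta F_j|^2$ and $\ip{F_i}{F_j}$ are constant. So the mixed and vertical blocks of $\Ric$ have constant norm.

\medskip
\noindent{\bf Step 2. The horizontal block.}
Each $F_j$ is the sum of a form on $S^7$ and a form on $Q$. The horizontal block therefore splits along $TS^7\oplus TQ$. Its $Q$-part is a $K$-invariant tensor on $Q$ and has constant norm.

Fix $x\in S^7$. A Euclidean orthonormal basis of $H_x$, together with $Ix/\sqrt a$, is a $b_a$-orthonormal basis of $T_xS^7$. For $X\in T_xS^7$ we obtain
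\begin{align*}
|\iota_Xd\alpha_{J_j}|^2_{b_a}
&=4\Bigl(|J_jX|^2-\ip{J_jX}{x}^2-\ip{J_jX}{Ix}^2+\frac1a\ip{J_jX}{Ix}^2\Bigr)\\
&=4\Bigl(|X|^2-\ip{X}{J_jx}^2-\Bigl(1-\frac1a\Bigr)\ip{X}{IJ_jx}^2\Bigr),
\end{align*}
where the norms and inner products on the right are Euclidean.

The pairs $J_1x,J_2x$ and $IJ_1x,IJ_2x$ are each orthonormal and lie in $H_x$. Let $\Pi$ and $\Pi'$ be the orthogonal projections of $H_x$ onto the planes they span. By \eqref{KK} and the last formula, the $S^7$-part of the horizontal block splits along $\R Ix\oplus H_x$. On $\R Ix$ it is a constant. On $H_x$ it is the endomorphism
\[
R=(8-2a-4c^2)\Id+2c^2\,\Pi+2c^2\Bigl(1-\frac1a\Bigr)\Pi' .
\]
Since $\Pi$ and $\Pi'$ are projections of rank two,
\[
\tr R^2=\text{const}+8c^4\Bigl(1-\frac1a\Bigr)\tr(\Pi\Pi').
\]
Finally, $\tr(\Pi\Pi')=\sum_{i,j}\ip{J_ix}{IJ_jx}^2$. The matrix $\bigl(\ip{J_ix}{IJ_jx}\bigr)$ is skew-symmetric, and
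\[
\ip{J_1x}{IJ_2x}=-\ip{x}{J_1IJ_2x}=h(x).
\]
Hence $\tr(\Pi\Pi')=2h(x)^2$, which proves \eqref{normric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\R^8$ with $\HH\oplus\HH$, and let $\mathbf i,\mathbf j,\mathbf k$ be the usual unit quaternions. Put
\[
I(x_1,x_2)=(\mathbf ix_1,\mathbf ix_2),\qquad
J_1(x_1,x_2)=(\mathbf jx_1,\mathbf jx_2),\qquad
J_2^\pm(x_1,x_2)=(\mathbf kx_1,\pm\mathbf kx_2).
\]
For either sign these are pairwise anticommuting orthogonal complex structures. Fix $a\neq1$ and $c\neq0$, and let $g^\pm$ be the corresponding metrics \eqref{gac}. They are defined on $S^7\times T^2$ in case (T), and on $S^7\times S^3\times S^3$ in case (S).

By Proposition~\ref{family}, both metrics are spectrally homogeneous with the same value of $p_t(x,x)$. Both have volume $(2\pi)^2\operatorname{vol}(B)$. Their heat traces therefore agree, so they are isospectral. This proves (1).

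Since $J_2^+=IJ_1$, an orthogonal map commuting with $I$ and $J_1$ also commutes with $J_2^+$. These maps act transitively on $S^7$ by Lemma~\ref{quat}. Together with $K$ they give a transitive group of isometries of $g^+$. This proves (2).

Since $\mathbf{ijk}=-1$, we have $IJ_1J_2^-(x_1,x_2)=(-x_1,x_2)$. Proposition~\ref{ricci} gives
\begin{equation}\label{final}
|\Ric_{g^-}|^2=C+16c^4\Bigl(1-\frac1a\Bigr)\bigl(|x_1|^2-|x_2|^2\bigr)^2 .
\end{equation}
This function is real-analytic and nonconstant, which proves (3).

For the remaining manifolds, take the product with a flat torus $T^{n-9}$ or a unit sphere $S^{n-13}$. This preserves (1) and (2), and changes $|\Ric|^2$ by a constant. As $(a,c)\to(1,0)$, both metrics converge smoothly to the standard product metric. In the simply connected cases that metric has positive Ricci curvature.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
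On $(S^7\times T^{n-7},g^-)$ the values of $|\Ric|^2$ fill an interval of positive length, by \eqref{final}. Choosing one point for each value proves (1). Comparing $g^+$ with $g^-$ proves (2).
\end{proof}

\section{Preparation for the proof of Theorem~\ref{small}}\label{prep}

Throughout this section we work in case (S), with $d=\dim W\geq8$, and we fix an irrational number $a>0$. Let $\rho\colon S\times P\to S$ be the projection. It is a Riemannian submersion from $g_{a,c}$ to $b_a$. We first recover $\rho$ from an eigenspace of the Laplacian.

\begin{lem}\label{linear}
If $|c|$ is sufficiently small, then for every isometry $\Phi$ of $g_{a,c}$ there is $A\in O(W)$ with $\rho\circ\Phi=A\circ\rho$.
\end{lem}

\begin{proof}
Let $\xi$ be the vector field $x\mapsto Ix$ on $S$. The Laplacian of $b_a$ is $\Delta_{g_0}-(a^{-1}-1)\xi^2$. On spherical harmonics of bidegree $(p,q)$ with respect to $I$, the field $\xi$ acts by $i(p-q)$. The eigenvalues of the product metric $g_{a,0}$ are therefore
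\begin{equation}\label{eig}
(p+q)(p+q+d-2)+(a^{-1}-1)(p-q)^2+\mu,
\end{equation}
where $\mu$ is an eigenvalue of $(S^3)^k$, and so a nonnegative integer.

Put $\Lambda=(d-1)+(a^{-1}-1)$. Since $a$ is irrational, \eqref{eig} equals $\Lambda$ only if $(p-q)^2=1$ and $(p+q)(p+q+d-2)+\mu=d-1$. This forces $p+q=1$ and $\mu=0$. Hence the $\Lambda$-eigenspace of $g_{a,0}$ is the $d$-dimensional space
\[
\mathcal E=\{\ell\circ\rho:\ell\in W^*\}.
\]

For every $c$, the Laplacian of $g_{a,c}$ acts on $T^k$-invariant functions as the Laplacian of $B$. So $\mathcal E$ is contained in the $\Lambda$-eigenspace of $g_{a,c}$. By the min-max principle, each eigenvalue depends continuously on $c$. For small $|c|$ the multiplicity of $\Lambda$ is therefore at most $d$, and the eigenspace equals $\mathcal E$.

An isometry $\Phi$ preserves this eigenspace. Thus $\rho\circ\Phi=A\circ\rho$ for a linear map $A$ of $W$. Since $A$ maps $S$ into $S$, it is orthogonal.
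\end{proof}

Let $\mathcal J=\{J_m:m\in\R^k\}$, and define the compact group
\[
\Gamma=\{A\in O(W):A^{-1}IA=\pm I,\ A^{-1}\mathcal JA=\mathcal J\}.
\]

\begin{pro}\label{normalizer}
If $c\neq0$ and $|c|$ is sufficiently small, then the map $A$ in Lemma~\ref{linear} belongs to $\Gamma$.
\end{pro}

\begin{proof}
Since $\rho$ is a Riemannian submersion, $A$ is an isometry of $b_a$. It also preserves $g_0$, and $a\neq1$, so it preserves $\alpha_I^2$. The form $\alpha_I$ vanishes nowhere and $S$ is connected. Hence $A^*\alpha_I=\pm\alpha_I$, that is, $A^{-1}IA=\pm I$.

The isometry $\Phi$ preserves $\ker d\rho$ and its orthogonal complement. It therefore preserves the tensor $\Theta$ that assigns to two $\rho$-horizontal vector fields the component of their bracket in $\ker d\rho$. The $\rho$-horizontal lift of a vector field on $S$ coincides with its lift from $B=S\times Q$. So, by \eqref{bracket}, at a point over $x\in S$ we have
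\[
\Theta(X,Y)=-2c\sum_j\ip{J_jX}{Y}V_j,\qquad X,Y\in x^\perp .
\]
The $V_j$ are linearly independent and $c\neq0$. Hence the $2$-forms obtained by composing $\Theta$ with linear functionals are exactly the restrictions to $x^\perp$ of the forms $\ip{J_m\,\cdot}{\cdot}$, $m\in\R^k$.

Fix $m\in\R^k$. By the invariance of $\Theta$, for each $x\in S$ there is $\nu(x)\in\R^k$ such that
\[
\ip{A^{-1}J_mAX}{Y}=\ip{J_{\nu(x)}X}{Y}\qquad\text{for all }X,Y\in x^\perp .
\]
For $x,x'\in S$, the form $\ip{J_{\nu(x)-\nu(x')}\,\cdot}{\cdot}$ then vanishes on $\{x,x'\}^\perp$. This subspace has dimension at least $d-2>d/2$, so the form is degenerate. By \eqref{cliff}, $\nu(x)=\nu(x')$. Thus $\nu$ is constant. Any two vectors of $W$ lie in a common hyperplane $x^\perp$, and we conclude that $A^{-1}J_mA=J_\nu$.
\end{proof}

\section{Proofs of Theorems~\ref{small} and~\ref{local}}\label{last}

\subsection{Examples with small orbits}

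\begin{proof}[Proof of Theorem~\ref{small}]
Let $k\geq5$. Let $W$ be an irreducible module over the real Clifford algebra with anticommuting generators $I,J_1,\dots,J_k$ of square $-1$. Averaging over the finite group they generate gives an inner product for which they are orthogonal. The irreducible modules of the complexified algebra have dimension $2^{\lfloor(k+1)/2\rfloor}$; see \cite[Chapter~I, \S5]{LM}. Hence
\[
d=\dim W\geq 2^{\lfloor(k+1)/2\rfloor}\geq\max\{8,\,2^{k/2}\}.
\]

Consider $M=S^{d-1}\times(S^3)^k$, of dimension $n=d-1+3k$. Choose an irrational $a$ so close to $1$ that $g_{a,0}$ has positive Ricci curvature. Then choose $c\neq0$ so small that $g_{a,c}$ has positive Ricci curvature and Proposition~\ref{normalizer} applies. By Proposition~\ref{family}, $g_{a,c}$ is spectrally homogeneous.

By \eqref{cliff}, the action of $\Gamma$ by conjugation on $\R I$ and $\mathcal J$ defines a homomorphism $\Gamma\to\{\pm1\}\times O(k)$. Its kernel consists of the orthogonal elements of the commutant of the Clifford algebra. By Schur's lemma this commutant is $\R$, $\C$ or $\HH$, so the kernel has dimension at most $3$. Thus $\dim\Gamma\leq\frac12k(k-1)+3$.

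By Proposition~\ref{normalizer}, the orbit of a point over $x\in S$ lies in $(\Gamma x)\times(S^3)^k$. Its dimension is at most
\[
\tfrac12k(k-1)+3+3k=\tfrac12(k+2)(k+3)\leq2(\log_2n+2)^2,
\]
because $k\leq2\log_2d\leq2\log_2n$. Letting $k\to\infty$ gives infinitely many $n$.

Finally, $M$ is complete, simply connected and real-analytic. On such a manifold every isometry between connected open subsets extends to a global isometry \cite[Chapter~VI, Corollary~6.4]{KN}.
\end{proof}

\subsection{A seven-dimensional example}

\begin{proof}[Proof of Theorem~\ref{local}]
Taking products with flat tori reduces the theorem to $n=7$. Identify $\R^4$ with $\C^2$, and set
\[
R_\tau(z,w)=(e^{i\tau}z,e^{2i\tau}w),\qquad f(s)=R_s(1,1),\qquad J(z,w)=(-\bar w,\bar z).
\]
Then $J$ is an orthogonal complex structure. Put $U_1=\Id$ and $U_2=J$. On $\R\times\R^4\times T^2$, with coordinates $(s,x,\theta)$, define
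\[
g=ds^2+|dx|^2+\sum_{j=1}^2\bigl(d\theta_j+\ip{U_jf(s)}{dx}\bigr)^2 .
\]
This is a connection metric over Euclidean $\R^5$. Its coefficients depend only on $s$ and are $2\pi$-periodic, so it descends to $T^7$.

\medskip
\noindent{\bf Step 1. Spectral homogeneity of the cover.}
The group $G_0$ contains all translations. For $m\neq0$, the map $O=(m_1\Id+m_2J)/|m|$ is orthogonal, and $F_m$ is the differential of the $1$-form $|m|\ip{Of(s)}{dx}$. Since $f(s+\tau)=R_\tau f(s)$, this $1$-form is invariant under the isometries
\[
(s,x)\longmapsto(s+\tau,\ OR_\tau O^{-1}x+v),\qquad\tau\in\R,\ v\in\R^4 .
\]
These act transitively on $\R^5$. By Theorem~\ref{criterion}, $(\R^5\times T^2,g)$ is spectrally homogeneous. By \eqref{heatexp}, all its local heat invariants are constant. Since they are local, the same holds on $T^7$.

\medskip
\noindent{\bf Step 2. A nonconstant curvature invariant.}
Put $v_j=U_jf'(s)$. Then
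\[
F_j=ds\wedge\ip{v_j}{dx},\qquad\delta F_j=-\ip{v_j'}{dx},\qquad\ip{v_i}{v_j}=5\delta_{ij},\qquad|v_j'|^2=17 .
\]
By \eqref{KK}, $\partial_s$ is an eigenvector of $\Ric$ with eigenvalue $-5$. Its orthogonal complement is the sum of the horizontal lift of $\R^4$ and the vertical space. There $\Ric$ has the block form
\[
\begin{pmatrix}D&E\\E^{T}&\frac52\Id\end{pmatrix},\qquad
D=-\tfrac12\bigl(v_1v_1^T+v_2v_2^T\bigr),\qquad
E=-\tfrac12\begin{pmatrix}v_1'&v_2'\end{pmatrix}.
\]
The quantities $\tr D^3$ and $\tr(E^TE)$ are constant. Therefore
\[
\tr\Ric^3=\text{const}+3\tr(E^TDE)=\text{const}-\frac38\sum_{i,j}\ip{v_i}{v_j'}^2 .
\]
The matrix $\bigl(\ip{v_i}{v_j'}\bigr)$ is skew-symmetric, because $\ip{v_i}{v_j}$ is constant. From $Jf'=(2ie^{-2is},-ie^{-is})$ and $f''=(-e^{is},-4e^{2is})$ we get
\[
\ip{v_2}{v_1'}=\operatorname{Re}\bigl(2ie^{-3is}\bigr)=2\sin3s .
\]
Hence $\tr\Ric^3=\text{const}-3\sin^23s$. This function is not constant, so $g$ is not locally homogeneous.
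\end{proof}

\end{document}
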